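\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak g}
\renewcommand{\a}{\mathfrak a}
\newcommand{\acs}{\mathfrak{a}_{\mathbb C}^*}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathrm{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
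\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Ruelle-Taylor resonances of Lie algebra actions]{Ruelle-Taylor resonances of Lie algebra actions:\\ discreteness and Weyl bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedes Bonthonneau, Guillarmou, Hilgert and Weich proved that a locally free abelian Anosov action has a discrete joint resonance spectrum with finite dimensional cohomology. We prove this for every smooth action of a finite dimensional Lie algebra on a closed manifold that contains one transversely hyperbolic element. Neither commutativity nor local freeness is assumed. We also count the resonances. A ball of fixed radius at frequency $\omega$ contains $O(|\omega|^{q})$ of them, where $q$ is the largest codimension of an orbit. It contains $O(|\omega|^{q/(1+\beta)})$ if the action is locally free and preserves a $\beta$-H\"older complement to its orbits. This extends the fractal Weyl bound of Faure and Tsujii from Anosov flows to Anosov actions of any rank. The exponents $q$ and $q/2$ at the two ends are optimal.
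\end{abstract}

\maketitle

\section{Introduction}
The generator of a hyperbolic flow is not elliptic, and its $L^2$-spectrum says little about the dynamics. On spaces of distributions adapted to the stable and unstable directions it has a discrete spectrum, the \emph{Ruelle resonances}. For an Anosov flow this theory rests on two basic results:
\begin{itemize}
\item the resonances are intrinsic, discrete and of finite multiplicity \cite{BL07,FS11};
\item their density at high frequency has a polynomial bound of Weyl type \cite{FS11,DDZ14,FT23}.
\end{itemize}
Guedes Bonthonneau, Guillarmou, Hilgert and Weich \cite{BGHW} extended the first result to Anosov actions of $\R^\kappa$, using Taylor's definition of a joint spectrum by Koszul complexes \cite{Tay70}. Their theorem gives no bound on the number of resonances. Its proof uses commutativity in two ways: the hyperbolic splitting is invariant under the whole action, and the generators preserve the finite dimensional spectral subspaces of a parametrix. Both properties can fail for a non-abelian action.

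In this article we show that transverse hyperbolicity of a single element is the only assumption needed, and that it also yields the second result. More precisely:
\begin{enumerate}
\item The acting Lie algebra is arbitrary, and the orbits may have varying dimension. The hyperbolicity need not dominate the expansion along the orbits, and the action need not preserve the unstable directions.
\item Discreteness and finite dimensionality are strengthened to a Weyl upper bound for the cohomology in all degrees. To our knowledge this is new already for Anosov actions of $\R^\kappa$ with $\kappa\geq2$.
\item The bound is uniform under twisting by finite dimensional unitary representations.
\end{enumerate}

\subsection{Statement of the main results}
Let $\M$ be a closed Riemannian manifold of dimension $n$, and let $\g$ be a real Lie algebra of dimension $\kappa$ with a Euclidean norm. An \emph{action} is a Lie algebra homomorphism
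\[
X:\g\to C^\infty(\M;T\M),\qquad B\mapsto X_B .
\]
We write $\varphi^B_t$ for the flow of $X_B$ and $\Phi_t^B(x,\xi)=(\varphi_t^B(x),\xi\circ d\varphi^B_{-t})$ for its lift to $T^*\M$. All these lifts preserve the closed cone
\[
\mc N:=\{(x,\xi)\in T^*\M\,|\,\xi(X_B(x))=0\ \text{ for all }B\in\g\}.
\]
\begin{Def}\label{def:hyp}
An element $A\in\g$ is \emph{transversely hyperbolic} if no non-zero $\xi\in\mc N$ has a bounded orbit $(\Phi^A_t\xi)_{t\in\R}$. We then set
\[
E_u^*=E_u^*(A):=\{\xi\in\mc N\,|\,\textstyle\sup_{t\leq0}|\Phi_t^A\xi|<\infty\}.
\]
The \emph{chamber} $\W$ is the connected component of $A$ in the set of transversely hyperbolic elements.
\end{Def}
The set $\W$ is open and $E_u^*$ is a closed cone (Lemma~\ref{lem:cone}). For an abelian Anosov action, $E_u^*$ is the annihilator of $E_0\oplus E_u$, and $\W$ contains the positive Weyl chamber of \cite{BGHW}. Further examples are given in Section~\ref{sec:hyp}.

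Let $\X$ be an admissible lift of $X$ to a complex vector bundle $E$ (Section~\ref{sec:lifts}); the basic case is $\X=X$ acting on functions. For a closed cone $\Gamma\subset T^*\M$, let $C^{-\infty}_\Gamma(\M;E)$ be the $\g$-module of distributional sections with wavefront set in $\Gamma$. The Koszul complex is replaced by the Chevalley-Eilenberg complex
\begin{equation}\label{eq:complex}
0\longrightarrow C^{-\infty}_{E_u^*}(\M;E)\overset{d_\X}{\longrightarrow}C^{-\infty}_{E_u^*}(\M;E)\otimes\Lambda^1\g_\C^*\overset{d_\X}{\longrightarrow}\cdots\overset{d_\X}{\longrightarrow}C^{-\infty}_{E_u^*}(\M;E)\otimes\Lambda^\kappa\g_\C^*\longrightarrow0 .
\end{equation}
We denote its cohomology by $\HH^j(\X)$; no closure of the range is taken. Put $\g':=[\g,\g]$ and $\a:=\g/\g'$, so that $\acs$ is the space of characters of $\g$. We call $\la\in\acs$ a \emph{Ruelle-Taylor resonance} of $\X$ if $\HH^j(\X+\la)\neq0$ for some $j$. We call it a \emph{joint Ruelle resonance} if $\HH^0(\X+\la)\neq0$, that is, if some non-zero $u\in C^{-\infty}_{E_u^*}(\M;E)$ solves $(\X_B+\la(B))u=0$ for all $B$.

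Let $\sigma_j(B)$ be the sum of the $j$ largest real parts of the eigenvalues of $\ad B$, repeated with multiplicity, and let $\sigma_0=0$.

\begin{theorem}\label{thm:discrete}
Let $X$ be an action with a transversely hyperbolic element $A$ and chamber $\W$, and let $\X$ be an admissible lift.
\begin{enumerate}[(i)]
\item For all $\la\in\acs$ and all $j$, the space $\HH^j(\X+\la)$ is finite dimensional. Its dimension does not depend on the choice of $A$ in $\W$.
\item Each compact subset of $\acs$ contains finitely many Ruelle-Taylor resonances. If $\g$ is abelian, they are all joint Ruelle resonances.
\item In the scalar case, $\HH^j(X+\la)\neq0$ implies $\Re\la(B)\leq\sigma_j(B)$ for all $B\in\W$.
\end{enumerate}
\end{theorem}
If $\g$ is nilpotent, all $\sigma_j$ vanish. Thus \cite[Theorems 1 and 2]{BGHW} are the special case of an abelian, locally free action. One may also use all finite dimensional irreducible representations of $\g$ as spectral parameters. Each of them is a representation $\rho$ of the maximal semisimple quotient of $\g$ twisted by a character. Since Theorem~\ref{thm:discrete} applies to $\X+\rho$, the spectrum is discrete in this larger space too.

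To count resonances, let $W_\X(\la)$ be the space of \emph{generalized joint resonant states}. It consists of those $u\in C^{-\infty}_{E_u^*}(\M;E)$ which, for some $k$, are annihilated by all products of $k$ operators of the form $\X_B+\la(B)$. We use the multiplicity
\[
m_\X(\la):=\dim W_\X(\la)+\sum_{j=0}^\kappa\dim\HH^j(\X+\la),
\]
which accounts for both Jordan blocks and higher cohomology. It is non-zero exactly at the resonances. Let
\[
q:=n-\min_{x\in\M}\dim\{X_B(x)\,|\,B\in\g\}
\]
be the largest codimension of an orbit. For $\beta\in(0,1]$, we call the action \emph{$\beta$-split} if it is locally free and the tangent bundle $E_0$ of the orbits has a $\beta$-H\"older complement in $T\M$ that is invariant under all the flows $\varphi_t^B$. By convention, every action is $0$-split. For a representation $\pi$ of $\g$ by skew-Hermitian operators on a finite dimensional space $V$, called \emph{unitary} below, set $|\pi|:=\sup_{|B|\leq1}\|\pi(B)\|$.

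\begin{theorem}\label{thm:weyl}
In the setting of Theorem~\ref{thm:discrete}, let the action be $\beta$-split with $\beta\in[0,1]$. For each compact set $\Omega\subset\acs$ there is $C>0$ such that, for every finite dimensional unitary representation $(\pi,V)$ of $\g$,
\begin{equation}\label{eq:weylpi}
\sum_{\la\in\Omega}m_{\X+\pi}(\la)\leq C\,(\dim V)\,(1+|\pi|)^{\frac q{1+\beta}} .
\end{equation}
In particular, for all $\omega\in\a^*$,
\begin{equation}\label{eq:weyl}
\sum_{\la\in\Omega+i\omega}m_{\X}(\la)\leq C\,(1+|\omega|)^{\frac q{1+\beta}} .
\end{equation}
\end{theorem}

\begin{cor}\label{cor:anosov}
Consider an Anosov action of $\R^\kappa$ on $\M$. Let $A$ lie in its positive Weyl chamber, and let $\beta\in(0,1]$ be a H\"older exponent of $E_u\oplus E_s$. For each $b>0$, the resonances with $\Re\la(A)\geq-b$ and $|\Im\la|\leq t$ have total multiplicity
\[
O\big(t^{\kappa+\frac{n-\kappa}{1+\beta}}\big)\qquad\text{as }t\to\infty .
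\]
\end{cor}

The last result concerns the sharpness of these statements.
\begin{theorem}\label{thm:sharp}
The following hold in the scalar case.
\begin{enumerate}[(i)]
\item Weyl chamber flows of compact locally symmetric spaces of non-compact type, of any rank, are $1$-split. For them the exponent $q/2$ in \eqref{eq:weyl} cannot be lowered.
\item For each $q\geq1$ there is a locally free action of codimension $q$, with a transversely hyperbolic element, for which the exponent $q$ in \eqref{eq:weyl} cannot be lowered.
\item If the action preserves a smooth volume, then $\HH^\kappa(X+\tr\ad)\neq0$, so the bound of Theorem~\ref{thm:discrete}(iii) is attained for $j=\kappa$. There are actions for which this resonance is not a joint Ruelle resonance.
\end{enumerate}
\end{theorem}
We make no claim that the exponent is optimal for $0<\beta<1$.

\subsection{Relation to previous results}
The closest work is \cite{BGHW}. We take from it the cohomological definition of resonances and the use of averaged propagators as parametrices. That theory was applied to invariant measures and periodic tori in \cite{BGW21,Hum25}. Hilgert, Weich and Wolf \cite{HWW21}, extending \cite{DFG15}, proved a Weyl lower bound for Weyl chamber flows. Parts (i) and (ii) of Theorem~\ref{thm:sharp} are deduced from their results. The non-compact higher rank setting of \cite{BLW26} is outside our scope.

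For Anosov flows, upper bounds on the number of resonances are due to Faure and Sj\"ostrand \cite{FS11}, to Datchev, Dyatlov and Zworski \cite{DDZ14} in the contact case, and to Faure and Tsujii \cite{FT23}, who obtained the exponent $(n-1)/(1+\beta)$. For $\kappa=1$ we recover this exponent and do not improve it. The idea of working at the length scale $|\omega|^{-1/(1+\beta)}$ is theirs. Related bounds are proved in \cite{JT23} for Axiom A flows and in \cite{Arn11} for compact extensions of expanding maps.

Without local freeness, discreteness was known for Morse-Smale gradient flows \cite{DR19}, for Axiom A flows with strong transversality \cite{Med21}, and for the abelian actions on flag manifolds studied by Morescalchi \cite{Mor26}. Anosov actions of general Lie groups go back to Pugh and Shub \cite{PS72}, whose definition includes a domination condition. Joint spectra for non-abelian Lie algebras are defined in \cite{BoLa93,Bil21}. For the weak stable foliation of a hyperbolic surface, the smooth leafwise cohomology was computed by representation theory in \cite{MT21}.

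Two more ideas are borrowed. The condition of having no bounded orbits, and its expression by a quadratic Lyapunov function, come from Ma\~n\'e \cite{Man77} and Lewowicz \cite{Lew80}. The dyadic cone decomposition, and the triangular splitting of a transfer operator, come from Baladi and Tsujii \cite{BT07}.

\subsection{Outline of the article}
In Section~\ref{sec:geom} we construct a cone $\mc C\supset E_u^*$ that is forward invariant for all elements near $A$. In Section~\ref{sec:taylor} we show that replacing $E_u^*$ by $\mc C$ does not change the cohomology. This substitutes for the invariance of $E_u^*$. In Section~\ref{sec:micro} we count the eigenvalues of averaged propagators and deduce Theorems~\ref{thm:discrete} and~\ref{thm:weyl}. The missing commutativity is recovered there by passing to the cohomology of $\g'$. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Appendix~\ref{app} lists the facts on wavefront sets that we use.

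\section{Geometric preliminaries}\label{sec:geom}
\subsection{Transversely hyperbolic elements}\label{sec:hyp}
From now on $A$ is transversely hyperbolic. Let $X_B^H$ be the generator of $\Phi_t^B$; it is linear in $B$.

\begin{lemma}\label{lem:cone}
There are a smooth fiberwise quadratic form $Q$ on $T^*\M$, a closed ball $\mc U\subset\g$ centered at $A$, and constants $\eps>0$, $T_0\geq1$ such that, with $\mc C:=\{\xi\in\mc N\,|\,Q(\xi)\geq0\}$, the following hold for all $B\in\mc U$.
\begin{enumerate}[(i)]
\item $B$ is transversely hyperbolic, $\Phi_t^B(\mc C)\subset\mc C$ for $t\geq0$, and $E_u^*(B)=\bigcap_{t\geq0}\Phi_t^B(\mc C)$.
\item If $T\geq T_0$, $\xi\in\mc N$ and $\xi'=\Phi_T^B\xi$, then
\begin{align}
Q(\xi)\geq-2\eps|\xi|^2&\ \Longrightarrow\ Q(\xi')\geq0\ \text{ and }\ |\xi'|\geq4|\xi|,\label{eq:expand}\\
Q(\xi')\leq0&\ \Longrightarrow\ |\xi|\geq4|\xi'|.\label{eq:contract}
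\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
We first find $m>0$ such that $\max(|\Phi^A_m\xi|,|\Phi^A_{-m}\xi|)\geq2|\xi|$ on $\mc N$. If there is none, then for each integer $k\geq1$ there is a unit covector $\xi_k\in\mc N$ with $|\Phi^A_{\pm k}\xi_k|<2$. Let $M_k$ be the maximum of $|\Phi_t^A\xi_k|$ over $|t|\leq k$, attained at $t_k$. If a subsequence of $(M_k)$ is bounded, a limit point of the corresponding $\xi_k$ has a bounded orbit. Otherwise $M_k\to\infty$, which forces $k-|t_k|\to\infty$. Then a limit point of $M_k^{-1}\Phi^A_{t_k}\xi_k$ has a bounded orbit. Both cases contradict Definition~\ref{def:hyp}.

Set $Q(\xi):=\int_0^m(|\Phi_t^A\xi|^2-|\Phi^A_{t-m}\xi|^2)\,dt$. On $\mc N$ we have
\[
X_A^HQ(\xi)=|\Phi_m^A\xi|^2+|\Phi^A_{-m}\xi|^2-2|\xi|^2\geq2|\xi|^2 .
\]
Choose $\mc U$ so that $X_B^HQ\geq|\xi|^2$ on $\mc N$ for $B\in\mc U$, and $\nu>0$ so that $\nu|Q(\xi)|\leq|\xi|^2$. For $B\in\mc U$ and $\xi\in\mc N$, put $\xi_t:=\Phi_t^B\xi$ and $h(t):=Q(\xi_t)$. Then $h'\geq|\xi_t|^2\geq\nu|h|$, so $\mc C$ is forward invariant. In unit time $|\xi_t|$ changes by a bounded factor. Hence there is $\eps>0$, independent of $B$, $\xi$ and $t$, with
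\[
h(t+1)-h(t)\geq3\eps\max(|\xi_t|^2,|\xi_{t+1}|^2).
\]
Let $T\geq1$. If $h(0)\geq-2\eps|\xi_0|^2$, then $h(1)\geq\eps|\xi_0|^2$ and therefore
\begin{equation}\label{eq:fw}
\nu^{-1}|\xi_T|^2\geq h(T)\geq\eps e^{\nu(T-1)}|\xi_0|^2 .
\end{equation}
If $h(T)\leq0$, then $h(T-1)\leq-\eps|\xi_T|^2$ and therefore
\begin{equation}\label{eq:bw}
\nu^{-1}|\xi_0|^2\geq-h(0)\geq\eps e^{\nu(T-1)}|\xi_T|^2 .
\end{equation}
This proves (ii) for large $T_0$. It also shows that a non-zero $\xi\in\mc N$ is unbounded in the future if $Q(\xi)\geq0$, and in the past if $Q(\xi)\leq0$. So $B$ is transversely hyperbolic. Finally, a backward orbit that stays in $\mc C$ is bounded by \eqref{eq:fw}, and one that does not is unbounded by \eqref{eq:bw}. This is the formula for $E_u^*(B)$.
\end{proof}

\begin{example}\label{ex:anosov}
For an abelian Anosov action, $\mc N=E_u^*\oplus E_s^*$, and the elements of the positive Weyl chamber satisfy Definition~\ref{def:hyp}. The bundle $E_u\oplus E_s$ is invariant under the action \cite[proof of Lemma 2.2]{BGHW}. It is H\"older because $\varphi^A_1$ is partially hyperbolic \cite{Pes04}. Hence the action is $\beta$-split for some $\beta>0$. The same holds for the action of $\R\oplus\mathfrak k$ on a principal extension of an Anosov flow by a compact group with Lie algebra $\mathfrak k$, such as a frame flow.
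\end{example}

\begin{example}\label{ex:hom}
Let $\mathbb G=\mathbb{KAN}$ be a connected semisimple Lie group of non-compact type with finite center, and let $\Gamma$ be a cocompact torsion free lattice. Write its Lie algebra as $\bar{\mathfrak n}_0\oplus\mathfrak m_0\oplus\a_0\oplus\mathfrak n_0$, where $\mathfrak m_0$ is the Lie algebra of the centralizer $\mathbb M$ of $\mathbb A$ in $\mathbb K$. Any subalgebra $\g\supset\mathfrak m_0\oplus\a_0$ acts on $\Gamma\backslash\mathbb G$ by left invariant vector fields. The flow of an element $A$ of the positive Weyl chamber of $\a_0$ contracts $\mathfrak n_0$ and expands $\bar{\mathfrak n}_0$, so $A$ is transversely hyperbolic. For $\g=\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)\subset\mathfrak{sp}_4(\R)$, the $\g$-module $\mathfrak{sp}_4(\R)/\g$ is irreducible. In that case the action does not preserve $E_u^*$.
\end{example}

\begin{example}
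Let $X_A$ generate an Axiom A flow with strong transversality, possibly with fixed points. Each tangent space is spanned by $X_A$ and by vectors whose images under $d\varphi_t^A$ tend to zero as $t\to+\infty$ or as $t\to-\infty$. A covector in $\mc N$ with bounded orbit annihilates all of these. So $A$ is transversely hyperbolic for any action that contains $X_A$. This covers the actions on flag manifolds in \cite{Mor26}, whose regular elements are Morse-Smale.
\end{example}

\subsection{Admissible lifts}\label{sec:lifts}
As in \cite{BGHW}, an \emph{admissible lift} is a Lie algebra homomorphism $\X$ from $\g$ to the first order differential operators on $E$ such that $\X_B(fu)=(X_Bf)u+f\X_Bu$ for all smooth functions $f$ and sections $u$. If $(\rho,V)$ is a finite dimensional representation, then $\X+\rho:=\X\otimes1+1\otimes\rho$ is an admissible lift to $E\otimes V$. The propagators have the form
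\[
(e^{-\X_B}u)(x)=\tau(B,x)\,u(F(B,x)),\qquad F(B,x):=\varphi^B_{-1}(x),
\]
with isomorphisms $\tau(B,x):E_{F(B,x)}\to E_x$ that are smooth in $(B,x)$. In particular $\WF(e^{-\X_B}u)=\Phi_1^B(\WF(u))$. Differentiating $e^{t\X_B}\X_{e^{-t\ad B}B'}e^{-t\X_B}$ in $t$ gives
\begin{equation}\label{eq:conj}
e^{-\X_B}\X_{B'}=\X_{e^{-\ad B}B'}\,e^{-\X_B}.
\end{equation}
Set $\Xi(B):=\int_0^1e^{t\ad B}dt$. By \eqref{eq:conj} and Duhamel's formula,
\begin{equation}\label{eq:dF}
\partial_xF\cdot X_{B'}(x)=X_{e^{\ad B}B'}(F),\qquad\partial_BF\cdot B'=-X_{\Xi(B)B'}(F),\qquad F=F(B,x).
\end{equation}
If the action is $\beta$-split with $\beta>0$, let $\theta$ be the $\g$-valued $1$-form that vanishes on the invariant complement and satisfies $\theta(X_B)=B$. It is $\beta$-H\"older, and \eqref{eq:dF} gives
\begin{equation}\label{eq:theta}
\theta(\partial_BF\cdot B'+\partial_xF\cdot v)=-\Xi(B)B'+e^{\ad B}\theta(v),\qquad B'\in\g,\ v\in T_x\M .
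\end{equation}

The map $\Xi(TA)$ is invertible for $T$ outside a discrete set. Fix such a $T\geq T_0$; it can be taken as large as we wish. Fix also closed balls $\mc B\subset\mc B'\subset T\mc U$ centered at $TA$, the second of twice the radius of the first, such that $\Xi$ is invertible on $\mc B'$. Then \eqref{eq:dF} shows that
\begin{equation}\label{eq:rank}
\ran\partial_BF(B,x)=\{X_{B'}(F(B,x))\,|\,B'\in\g\}\qquad\text{for }B\in\mc B'.
\end{equation}
This space has dimension at least $n-q$, and its annihilator is the fiber of $\mc N$.

\section{Taylor spectrum and Chevalley-Eilenberg complex}\label{sec:taylor}
\subsection{Lie algebra cohomology}
We recall some algebraic facts from \cite{CE48,HS53}. They hold for an arbitrary complex $\g$-module $W$. The cohomology $\HH^*(\g;W)$ is that of $W\otimes\Lambda\g_\C^*$ with the differential
\begin{align*}
(du)(B_0,\dots,B_j)={}&\sum_k(-1)^kB_k\cdot u(\dots,\widehat{B_k},\dots)\\
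&+\sum_{k<l}(-1)^{k+l}u([B_k,B_l],\dots,\widehat{B_k},\dots,\widehat{B_l},\dots).
\end{align*}
Let $\ad^*B$ be the derivation of $\Lambda\g_\C^*$ that extends $\omega\mapsto-\omega\circ\ad B$. The Lie derivative $\mc L_B:=B\otimes1+1\otimes\ad^*B$ satisfies Cartan's formula
\begin{equation}\label{eq:cartan}
\mc L_B=d\iota_B+\iota_Bd .
\end{equation}
So it commutes with $d$ and acts by zero on cohomology.

The same formula defines $\mc L_B$, for all $B\in\g$, on the complex $W\otimes\Lambda(\g')_\C^*$ of the ideal $\g'$. There it commutes with the differential, and \eqref{eq:cartan} holds for $B\in\g'$. Hence $\HH^*(\g';W)$ is an $\a$-module. The Hochschild-Serre spectral sequence has second page $\HH^k(\a;\HH^l(\g';W))$ and converges to $\HH^{k+l}(\g;W)$. Apply it to $W\otimes\C_\la$, where $\C_\la$ is the one-dimensional module given by $\la\in\acs$. Since $\la$ vanishes on $\g'$, we get
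\begin{equation}\label{eq:HS}
\dim\HH^*(\g;W\otimes\C_\la)\leq\dim\HH^*\big(\a;\HH^*(\g';W)\otimes\C_\la\big).
\end{equation}

When $W$ consists of sections of $E$ and $\g$ acts by an admissible lift, $\mc L$ is itself an admissible lift, to $E\otimes\Lambda\g_\C^*$ or to $E\otimes\Lambda(\g')_\C^*$. Its propagators commute with $d$. On the complex of $\g$, integration of \eqref{eq:cartan} gives
\begin{equation}\label{eq:homotopy}
u-e^{-l\mc L_B}u=d\int_0^l\iota_Be^{-t\mc L_B}u\,dt+\int_0^l\iota_Be^{-t\mc L_B}du\,dt .
\end{equation}

\subsection{Enlarging the wavefront set}
Propagators of elements near $A$ need not preserve $C^{-\infty}_{E_u^*}$, but they preserve $C^{-\infty}_{\mc C}$. The next result lets us work on the larger space.

\begin{prop}\label{prop:enlarge}
For every admissible lift and every $B\in\mc U$, the inclusion of $C^{-\infty}_{E_u^*(B)}(\M;E)$ in $C^{-\infty}_{\mc C}(\M;E)$ induces an isomorphism on $\HH^*(\g;\cdot)$.
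\end{prop}
\begin{proof}
By the long exact sequence, it suffices to show that the quotient complex is exact. So let $u$ be a cochain with $\WF(u)\subset\mc C$ and $\WF(du)\subset E_u^*(B)$. We must find a cochain $v$ with $\WF(v)\subset\mc C$ and $\WF(u-dv)\subset E_u^*(B)$.

The closed cones $\mc C_k:=\Phi_k^B(\mc C)$, $k=0,1,\dots$, decrease to $E_u^*(B)$. Choose $s$ such that $u$ lies in the Sobolev space $H^s$. By Lemma~\ref{lem:wf}(ii), the cochains
\[
v_k:=\int_k^{k+1}\iota_Be^{-t\mc L_B}u\,dt
\]
all lie in $H^s$, and $\WF(v_k)\subset\mc C_k$. Their sum may diverge, so we subtract smooth terms. Let $p_1,p_2,\dots$ be the seminorms of Appendix~\ref{app}. By Lemma~\ref{lem:wf}(i), there are smooth $w_k$ with
\[
\|v_k-w_k\|_{H^s}\leq2^{-k},\qquad p_i(v_k-w_k)\leq2^{-k}\quad\text{for all }i\leq k\text{ such that }Z(p_i)\cap\mc C_k=\emptyset .
\]
Set $v:=\sum_{k\geq0}(v_k-w_k)\in H^s$. If $Z(p_i)\cap\mc C_l=\emptyset$, then $\sum_{k\geq l}p_i(v_k-w_k)<\infty$. Therefore $v-\sum_{k<l}v_k$ has wavefront set in $\mc C_l$ for every $l\geq0$. In particular $\WF(v)\subset\mc C$. By \eqref{eq:homotopy},
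\[
u-dv=e^{-l\mc L_B}u+\int_0^l\iota_Be^{-t\mc L_B}du\,dt-d\Big(v-\sum_{k<l}v_k\Big).
\]
All three terms have wavefront set in $\mc C_l$; for the second one we use that $E_u^*(B)$ is $\Phi^B_t$-invariant. As $l$ is arbitrary, $\WF(u-dv)\subset E_u^*(B)$.
\end{proof}

\section{Counting Ruelle-Taylor resonances via microlocal analysis}\label{sec:micro}
Let the action be $\beta$-split with $\beta\in[0,1]$. Fix an admissible lift $\X$ and a smooth function $\psi$ supported in $\mc B$. For a finite dimensional unitary representation $(\pi,V)$, set
\begin{equation}\label{eq:R}
R:=\int_\g\psi(B)\,e^{-(\X_B+\pi(B))}\,dB,\qquad\mc D:=C^{-\infty}_{\mc C}(\M;E\otimes V).
\end{equation}
By Lemmas~\ref{lem:cone}(i) and~\ref{lem:wf}(ii), $R$ preserves $\mc D$. The analytic part of the article is the following statement.

\begin{theorem}\label{thm:R}
The operator $R:\mc D\to\mc D$ has the following properties.
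\begin{enumerate}[1)]
\item For each $z\in\C\setminus\{0\}$ there is an $R$-invariant splitting $\mc D=K_z\oplus L_z$, with $\dim K_z<\infty$, such that $z-R$ is nilpotent on $K_z$ and bijective on $L_z$.
\item For each $r>0$ there is $C>0$, independent of $\pi$, such that
\[
\sum_{|z|\geq r}\dim K_z\leq C\,(\dim V)\,(1+|\pi|)^{\frac q{1+\beta}} .
\]
\item $K_z=0$ if $|z|$ exceeds the operator norm of $R$ on continuous sections.
\end{enumerate}
\end{theorem}
For large $k$ we have $K_z=\ker(z-R)^k$ and $L_z=\ran(z-R)^k$. So every linear map of $\mc D$ that commutes with $R$ preserves both spaces.

The proof uses charts of size
\[
\delta:=\delta_0\,(1+|\pi|)^{-\frac1{1+\beta}},
\]
where $\delta_0\in(0,1)$ is small and independent of $\pi$. After rescaling and a change of gauge, $R$ becomes an average of matrices whose entries form a bounded family of transfer operators. Each entry is the sum of a small operator and a Hilbert-Schmidt operator, and it remains to count entries. Below, \emph{uniform} means independent of $\pi$, of $B$ and of the chart indices $i,j$.

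\subsection{Escape function and anisotropic Sobolev space}
Let $(x_i)_{i\in I}$ be a maximal $\delta$-separated subset of $\M$. Then $|I|=O(\delta^{-n})$, and any ball of radius $O(\delta)$ contains $O(1)$ of these points. Choose smooth real functions $\chi_i$, supported within distance $2\delta$ of $x_i$, with $\sum_i\chi_i^2=1$ and with derivatives of order $k$ uniformly $O(\delta^{-k})$. Identify $T_{x_i}\M$ isometrically with $\R^n$, and use the coordinates
\[
e_i(y):=\exp_{x_i}(\delta y),\qquad|y|<3 .
\]
Over each chart we trivialize $E$ by a frame taken from a fixed finite collection of smooth frames defined near compact sets. The gauge is given by the $\g$-valued functions
\[
\vartheta_i(x):=\theta_{x_i}(\exp_{x_i}^{-1}x)\quad\text{if }\beta>0,\qquad\vartheta_i:=0\quad\text{if }\beta=0 .
\]
They are smooth, since $\theta$ is evaluated only at $x_i$. With $x=e_i(y)$, define
\[
(J_iu)(y):=\chi_i(x)e^{\pi(\vartheta_i(x))}u(x),\qquad(J_i'v)(x):=\chi_i(x)e^{-\pi(\vartheta_i(x))}v(y).
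\]
Then $\sum_iJ_i'J_i=\Id$.

Let $Q_i$ be the restriction of $Q$ to $T^*_{x_i}\M=\R^n$. If $\xi\neq0$ is a covector at $e_i(y)$ and $\eta=\xi\circ de_i(y)$, then for small $\delta_0$
\begin{equation}\label{eq:freeze}
\big|\,Q(\xi)/|\xi|^2-Q_i(\eta)/|\eta|^2\,\big|\leq\eps/2 .
\end{equation}
Put $\Gamma_i:=\{\eta\,|\,Q_i(\eta)\geq-\eps|\eta|^2\}$. Our escape function takes integer values:
\[
\ell_i(\eta):=\begin{cases}\ \ \lfloor\log_2(2+|\eta|)\rfloor&\text{if }\eta\in\Gamma_i,\\-\lfloor\log_2(2+|\eta|)\rfloor&\text{if }\eta\notin\Gamma_i.\end{cases}
\]
For an integer $N\geq1$, let $\mc H_i^N$ be the Hilbert space of vector valued tempered distributions $v$ on $\R^n$ whose Fourier transform is a function with $\|v\|_{\mc H_i^N}:=\|2^{-N\ell_i}\hat v\|_{L^2}<\infty$. Define
\[
\mc H^N:=\Big\{u\in C^{-\infty}(\M;E\otimes V)\,\Big|\,\|u\|^2_{\mc H^N}:=\sum_i\|J_iu\|^2_{\mc H_i^N}<\infty\Big\}.
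\]
Because $\sum_iJ_i'J_i=\Id$, this is a Hilbert space, continuously embedded in the distributions. The map $J:=(J_i)_i$ identifies it with a closed subspace of $\bigoplus_i\mc H_i^N$. Let $\mc H^\infty$ be the space of those $u$ that belong to $\mc H^N$ for all sufficiently large $N$.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}[(i)]
\item $\mc D\subset\mc H^\infty$. For all large $N$, a given $u\in\mc D$ is a limit of smooth sections in $\mc H^N$.
\item $R(\mc H^\infty)\subset\mc D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight $2^{-N\ell_i}$ is comparable to $\langle\eta\rangle^{-N}$ on $\Gamma_i$ and to $\langle\eta\rangle^N$ outside $\Gamma_i$. By \eqref{eq:freeze}, the closure of $\R^n\setminus\Gamma_i$ contains no direction of $\mc C$ over $\supp\chi_i$. So the norm of $\mc H^N$ is controlled by the $H^{-N}$ norm and finitely many seminorms $p$ with $Z(p)\cap\mc C=\emptyset$. Now (i) follows from Lemma~\ref{lem:wf}(i).

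If $u\in\mc H^\infty$, then $\langle\eta\rangle^N\widehat{J_iu}$ is square integrable on the open cone $\R^n\setminus\Gamma_i$ for all $N$. Hence $\WF(J_iu)\subset\R^n\times\Gamma_i$, and \eqref{eq:freeze} gives $\WF(u)\subset\{Q\geq-2\eps|\xi|^2\}$. By Lemma~\ref{lem:wf}(iii) and \eqref{eq:expand}, $\WF(Ru)\subset\mc C$.
\end{proof}

\subsection{The averaged propagator in rescaled charts}
Fix $\zeta\in C_c^\infty(\{s\in\g\,|\,|s|<1\})$ with integral $1$. Then
\[
R=\int_{\mc B'}R^B\,dB,\qquad R^B:=\int_\g\zeta(s)\,\psi(B+\delta s)\,e^{-(\X+\pi)_{B+\delta s}}\,ds,
\]
provided $\delta_0$ is smaller than the radius of $\mc B$. The operator $Y^B_{ji}:=J_jR^BJ_i'$ has the form
\begin{equation}\label{eq:Y}
(Y^B_{ji}v)(y)=\int a(s,y)\,v(f(s,y))\,ds,\qquad f(s,y):=e_i^{-1}\big(F(B+\delta s,e_j(y))\big).
\end{equation}
To write the amplitude, integrate $\pi$ to the simply connected group with Lie algebra $\g$. With $\tilde B=B+\delta s$, $x=e_j(y)$ and $F=F(\tilde B,x)$, we have
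\begin{align*}
a(s,y)&=\zeta(s)\,\psi(\tilde B)\,\chi_j(x)\,\chi_i(F)\ \tau(\tilde B,x)\otimes\pi(\gamma),\\
\gamma&:=\exp(\vartheta_j(x))\exp(-\tilde B)\exp(-\vartheta_i(F)).
\end{align*}
The amplitude is supported in $\{|s|\leq1,\ |y|\leq2\}$, and $f$ is defined near its support.

\begin{lemma}\label{lem:bounded}
The amplitude $a$ and each of its derivatives are uniformly bounded in operator norm. The map $f$ and each of its derivatives are uniformly bounded on $\supp a$. The operators $Y^B_{ji}$ are uniformly bounded on $L^2$.
\end{lemma}
\begin{proof}
On $\supp a$ we have $|f|\leq2$, and the derivatives of $f$ of order $k\geq1$ are $O(\delta^{k-1})$. All factors of $a$ except $\pi(\gamma)$ clearly satisfy the claim.

Consider the $\g$-valued $1$-form $\alpha:=\gamma^{-1}d\gamma$. In the unscaled variables $(\tilde B,x)$, it is uniformly bounded together with each of its derivatives. We claim that in these variables $\alpha=O(\delta^\beta)$ on $\supp a$. For $\beta=0$ there is nothing more to prove. For $\beta>0$, the functions $\vartheta_j(x)$ and $\vartheta_i(F)$ are $O(\delta)$. Moreover $d\vartheta_j=\theta+O(\delta^\beta)$ at $x$, and $d\vartheta_i=\theta+O(\delta^\beta)$ at $F$. The left logarithmic derivative of $\exp(-\tilde B)$ in the direction $B'$ is $-\Xi(\tilde B)B'$. The product rule gives
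\[
\alpha(B',v)=e^{\ad\tilde B}\theta(v)-\Xi(\tilde B)B'-\theta(\partial_BF\cdot B'+\partial_xF\cdot v)+O(\delta^\beta)(|B'|+|v|).
\]
The three main terms cancel by \eqref{eq:theta}, which proves the claim.

In the variables $(s,y)$, the coefficients of $\alpha$ are therefore $O(\delta^{1+\beta})$, and their derivatives of order $k\geq1$ are $O(\delta^{1+k})$. Since $\beta\leq1$ and $|\pi|\delta^{1+\beta}\leq1$, the form $\pi(\alpha)$ and each of its derivatives are uniformly bounded. The matrix $\pi(\gamma)$ is unitary and satisfies $d(\pi(\gamma))=\pi(\gamma)\pi(\alpha)$. By induction, each of its derivatives is uniformly bounded.

Finally, each map $f(s,\cdot)$ is injective and its Jacobian is uniformly bounded below. This gives the $L^2$ bound.
\end{proof}

On the Fourier side, $Y^B_{ji}$ has the kernel
\[
\widehat Y^B_{ji}(\eta',\eta)=(2\pi)^{-n}\iint e^{i\phi(s,y)}a(s,y)\,ds\,dy,\qquad\phi(s,y):=\eta\cdot f(s,y)-\eta'\cdot y .
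\]
This kernel is negligible unless the escape function increases.

\begin{lemma}\label{lem:phase}
If $\delta_0$ is small enough, then for each $k$ there is a uniform $C_k$ such that
\[
\|\widehat Y^B_{ji}(\eta',\eta)\|\leq C_k(1+|\eta|+|\eta'|)^{-k}\qquad\text{whenever }\ell_j(\eta')\leq\ell_i(\eta).
\]
\end{lemma}
\begin{proof}
We claim that there is $c>0$ with the following property. If $\delta\leq c$, $|\eta|+|\eta'|\geq1/c$ and $\ell_j(\eta')\leq\ell_i(\eta)$, then $|d\phi|\geq c(|\eta|+|\eta'|)$ at all points where $B+\delta s\in\mc B$, $|y|\leq2$ and $|f(s,y)|\leq2$. Here $x_i,x_j$ may be any points of $\M$. Given the claim, the lemma follows from Lemma~\ref{lem:bounded} by integration by parts.

Suppose that the claim fails. Then there is a sequence of such data with $\ell_j(\eta')\leq\ell_i(\eta)$ and
\[
\delta\to0,\qquad|\eta|+|\eta'|\to\infty,\qquad|d\phi(s,y)|/(|\eta|+|\eta'|)\to0 .
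\]
After passing to a subsequence, $x_i\to x$, $x_j\to x'$ and $B+\delta s\to B_\infty\in\mc B$, with $x=F(B_\infty,x')$. We may also assume that $(\eta,\eta')/(|\eta|+|\eta'|)$ tends to a non-zero pair $(\xi,\xi')\in T_x^*\M\times T^*_{x'}\M$. The limits of the normalized derivatives $\partial_s\phi$ and $\partial_y\phi$ give
\[
\xi\circ\partial_BF(B_\infty,x')=0,\qquad\xi'=\xi\circ\partial_xF(B_\infty,x').
\]
Thus $\xi\in\mc N$ by \eqref{eq:rank}, and $\xi'=\Phi_1^{B_\infty}\xi$. Both covectors are non-zero. As $B_\infty\in T\mc U$, Lemma~\ref{lem:cone}(ii) applies.

If $Q(\xi)\geq-2\eps|\xi|^2$, then \eqref{eq:expand} shows that eventually $\eta'\in\Gamma_j$ and $2+|\eta'|\geq2(2+|\eta|)$. Hence $\ell_j(\eta')\geq|\ell_i(\eta)|+1$, a contradiction.

Otherwise, eventually $\eta\notin\Gamma_i$, so that $\ell_j(\eta')\leq\ell_i(\eta)<0$ and $\eta'\notin\Gamma_j$. Then $Q(\xi')\leq0$, and \eqref{eq:contract} shows that eventually $2+|\eta|\geq2(2+|\eta'|)$. Hence $\ell_i(\eta)\leq\ell_j(\eta')-1$, again a contradiction.
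\end{proof}

From now on $\delta_0$ is fixed.

\begin{prop}\label{prop:split}
For each $N\geq1$, $R$ is bounded on $\mc H^N$ and can be written as $R=R'+R''$ with
\[
\|R'\|\leq C\,2^{-N},\qquad\|R''\|^2_{\rm HS}\leq C_N\,(\dim V)\,\delta^{-q}.
\]
Here $\|\cdot\|_{\rm HS}$ is the Hilbert-Schmidt norm, both constants are uniform, and $C$ does not depend on $N$.
\end{prop}
\begin{proof}
Let $P_{i,k}$ be the Fourier multiplier by the indicator function of $\{\ell_i=k\}$. Split $Y^B_{ji}=S^B_{ji}+G^B_{ji}$, where
\[
S^B_{ji}:=\sum_{l\geq1}\sum_{k\in\Z}P_{j,k+l}\,Y^B_{ji}\,P_{i,k}.
\]
For fixed $l$, the terms of the inner sum act on orthogonal subspaces and have orthogonal ranges. So the inner sum has norm at most $2^{-Nl}\|Y^B_{ji}\|_{L^2\to L^2}$ from $\mc H_i^N$ to $\mc H_j^N$. The remainder $G^B_{ji}$ has as Fourier kernel the restriction of $\widehat Y^B_{ji}$ to $\{\ell_j(\eta')\leq\ell_i(\eta)\}$. This kernel decays rapidly by Lemma~\ref{lem:phase}, while the weights and their inverses grow polynomially. Hence, as operators from $\mc H_i^N$ to $\mc H_j^N$,
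\begin{equation}\label{eq:entries}
\|S^B_{ji}\|\leq C2^{-N},\qquad\|G^B_{ji}\|^2_{\rm HS}\leq C_N\dim V .
\end{equation}
The splitting is first made on functions with compactly supported Fourier transform and is extended by density. Both terms are weakly continuous in $B$.

The maps $F(B,\cdot)$, $B\in\mc B'$, are uniformly bi-Lipschitz, and $F$ is Lipschitz in $B$. So there is a uniform $C_1$ such that $Y^B_{ji}=0$ unless $B$ belongs to
\[
\mc B_{ji}:=\{B\in\mc B'\,|\,\dist(F(B,x_j),x_i)\leq C_1\delta\}.
\]
For fixed $B$ and $j$, there are $O(1)$ indices $i$ with $B\in\mc B_{ji}$. The same holds with the roles of $i$ and $j$ exchanged. Therefore the matrix $(S^B_{ji})$ has norm at most $C2^{-N}$ on $\bigoplus_i\mc H_i^N$, with a new uniform $C$. A bound of the same form holds for its integral $\mathbf S$ over $\mc B'$.

Let $\mathbf G$ be the integral of the matrix $(G^B_{ji})$. The Lebesgue measures of the sets $\mc B_{ji}$ satisfy
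\[
\sum_i|\mc B_{ji}|\leq C,\qquad|\mc B_{ji}|\leq C\delta^{n-q}.
\]
The first bound is the bounded overlap just noted. For the second, recall from \eqref{eq:rank} that $\partial_BF$ has rank at least $n-q$. Near any point of $\mc B'\times\M$, some $n-q$ components of $F(\cdot,x)$ thus form part of a coordinate system on $\g$ that depends smoothly on $x$. On $\mc B_{ji}$ these coordinates vary by $O(\delta)$, and the bound follows by compactness. With \eqref{eq:entries} we obtain
\[
\|\mathbf G\|^2_{\rm HS}\leq C_N\dim V\sum_{i,j}|\mc B_{ji}|^2\leq C_N'(\dim V)\,|I|\,\delta^{n-q}\leq C_N''(\dim V)\,\delta^{-q}.
\]
Finally $JR=(\mathbf S+\mathbf G)J$, so $R$ preserves $\mc H^N$. Since $J$ is an isometry, we may take $R':=J^*\mathbf SJ$ and $R'':=J^*\mathbf GJ$.
\end{proof}

\subsection{The spectrum of the averaged propagator is intrinsic}
\begin{proof}[Proof of Theorem~\ref{thm:R}]
Fix $r>0$. Choose $N_0$, independently of $\pi$, so that $\|R'\|\leq r/2$ for all $N\geq N_0$. By analytic Fredholm theory, the resolvent $(w-R)^{-1}$ on $\mc H^N$ is meromorphic in $|w|>r/2$, with poles of finite rank. For large $|w|$ it is given by the Neumann series. By analytic continuation, the distribution $(w-R)^{-1}u$ does not depend on which space $\mc H^N\ni u$, $N\geq N_0$, is used to compute it.

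Let $|z|\geq r$. Let $\Pi_z$ be the residue and $S_z$ the constant term of the Laurent expansion of the resolvent at $z$. By the previous paragraph, both are well defined maps of $\mc H^\infty$ to itself. On each $\mc H^N$, the operator $\Pi_z$ is a finite rank projector that commutes with $R$. The operator $z-R$ is nilpotent on its range and injective on its kernel, and
\begin{equation}\label{eq:laurent}
(z-R)S_z=\Id-\Pi_z,\qquad\Pi_zS_z=0 .
\end{equation}
Since $z\neq0$, Lemma~\ref{lem:spaces}(ii) yields the implication
\[
v\in\mc H^\infty\ \text{ and }\ (z-R)v\in\mc D\quad\Longrightarrow\quad v\in\mc D .
\]
Let $u\in\mc D$. Apply this implication to $(z-R)^k\Pi_zu$ for decreasing $k$, starting from a value for which it vanishes. We get $\Pi_zu\in\mc D$. Then \eqref{eq:laurent} gives $S_zu\in\mc D$. So $K_z:=\Pi_z\mc D$ and $L_z:=\mc D\cap\ker\Pi_z$ split $\mc D$, and $z-R$ is bijective on $L_z$.

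The space $\Pi_z(C^\infty)$ can be computed in $\mc H^{N_0}$. It is thus finite dimensional, and $z-R$ is nilpotent on it. By the density statement of Lemma~\ref{lem:spaces}(i),
\begin{equation}\label{eq:Kz}
K_z=\Pi_z(C^\infty)\subset\mc H^{N_0}.
\end{equation}
As $r$ is arbitrary, this proves 1).

The space $K:=\bigoplus_{|z|\geq r}K_z$ is a finite dimensional $R$-invariant subspace of $\mc H^{N_0}$. Take an orthonormal basis $(u_k)$ of $K$ in which $R$ is triangular. Then $|\langle Ru_k,u_k\rangle|\geq r$, so $|\langle R''u_k,u_k\rangle|\geq r/2$. Hence
\[
\dim K\leq4r^{-2}\|R''\|^2_{\rm HS}\leq4r^{-2}C_{N_0}(\dim V)\,\delta^{-q},
\]
which is 2).

For 3), let $r_0$ be the norm of $R$ on $C^0$. For smooth $u$, the Neumann series for $(w-R)^{-1}u$ converges in $C^0$ when $|w|>r_0$. So $\Pi_zu=0$ if $|z|>r_0$, and we conclude by \eqref{eq:Kz}.
\end{proof}

\subsection{Discrete Ruelle-Taylor spectrum and Weyl bound}
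In general $R$ does not commute with the generators, and $K_z$ is not a $\g$-module. We now show that commutation does hold on the cohomology of $\g'$.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Choose $\psi\geq0$ with integral $1$ and with support in $\mc B$ so close to $TA$ that $|e^{\la(B-TA)}-1|\leq1/2$ for all $B\in\supp\psi$ and $\la\in\Omega$. Then
\[
\hat\psi(\la):=\int\psi(B)e^{\la(B)}dB\qquad\text{satisfies}\qquad|\hat\psi(\la)|\geq r:=\tfrac12\min_{\la'\in\Omega}|e^{\la'(TA)}|\quad\text{on }\Omega .
\]
Let $\g$ act on $\mc D$ by $\X+\pi$. Consider the complex $\mc D\otimes\Lambda(\g')^*_\C$, with its differential $d$ and Lie derivatives $\mc L_B$. Its cohomology is the $\a$-module $\mc V:=\HH^*(\g';\mc D)$.

\emph{Step 1: averaged propagators are $\a$-linear on $\mc V$.}
Let $\mu$ be a compactly supported complex measure on the cone $\R_{\geq0}\,\mc U$. The operator $R_\mu:=\int e^{-\mc L_B}d\mu(B)$ preserves the complex, by Lemmas~\ref{lem:cone}(i) and~\ref{lem:wf}(ii), and it commutes with $d$. For $B'\in\g$, the element $c(B):=e^{-\ad B}B'-B'$ lies in $\g'$. If $du=0$, then \eqref{eq:conj} and \eqref{eq:cartan} give
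\[
(R_\mu\mc L_{B'}-\mc L_{B'}R_\mu)u=\int\mc L_{c(B)}e^{-\mc L_B}u\,d\mu(B)=d\int\iota_{c(B)}e^{-\mc L_B}u\,d\mu(B).
\]
The last integral has wavefront set in $\mc C$. So $R_\mu$ induces an $\a$-linear map of $\mc V$, and hence a map of $\HH^*(\a;\mc V\otimes\C_\la)$.

\emph{Step 2: reduction to finite dimension.}
Let $R:=R_{\psi\,dB}$. This is the operator \eqref{eq:R} for the admissible lift $\X+\ad^*$ on $E\otimes\Lambda(\g')_\C^*$, so Theorem~\ref{thm:R} applies. The spaces $K_z$ and $L_z$ are subcomplexes. Their cohomologies give a splitting $\mc V=\mc V_z\oplus\mc V_z'$ with $\dim\mc V_z\leq\dim K_z$. The map $z-R$ is nilpotent on $\mc V_z$ and bijective on $\mc V_z'$. These spaces are thus the kernel and the range of a power of $z-R$ on $\mc V$. By Step 1, they are $\a$-submodules.

Let $\la\in\Omega$ and $z=\hat\psi(\la)$. Integrate the identity
\[
e^{\la(B)}-e^{-\mc L_B}=(\mc L_B+\la(B))\int_0^1e^{(1-t)\la(B)}e^{-\mc L_{tB}}\,dt
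\]
against $\psi$, and expand the factor $\mc L_B+\la(B)$ in a basis $B_1,\dots,B_\kappa$ of $\g$. This gives
\[
z-R=\sum_{k=1}^\kappa(\mc L_{B_k}+\la(B_k))\,R_{\mu_k}
\]
with measures $\mu_k$ as in Step 1. By Cartan's formula for $\a$, each $\mc L_{B_k}+\la(B_k)$ acts by zero on $\HH^*(\a;\mc V\otimes\C_\la)$. Hence so does $z-R$. But $z-R$ is bijective on the summand $\HH^*(\a;\mc V_z'\otimes\C_\la)$, which must therefore vanish.

The finite dimensional module $\mc V_z$ is a direct sum of joint generalized eigenspaces of $\a$. Let $\mc V_{z,\la}$ be the one for the eigenvalue $-\la$, possibly zero. On each of the others some $\mc L_B+\la(B)$ is invertible, so they contribute no cohomology. We conclude that
\[
\HH^*(\a;\mc V\otimes\C_\la)=\HH^*(\a;\mc V_{z,\la}\otimes\C_\la).
\]
By Proposition~\ref{prop:enlarge} and \eqref{eq:HS},
\begin{equation}\label{eq:weight}
\sum_j\dim\HH^j(\X+\pi+\la)\leq2^{\dim\a}\dim\mc V_{z,\la}.
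\end{equation}
For fixed $z$, the dimensions of the spaces $\mc V_{z,\la}$ add up to at most $\dim K_z$.

\emph{Step 3: generalized states.}
In degree $0$ we have $\mc L_B=\X_B+\pi(B)$. Let $W_k\subset W_{\X+\pi}(\la)$ be the subspace annihilated by all products of $k$ operators $\mc L_B+\la(B)$, with $W_0=0$. For $u\in W_k$,
\[
e^{-\mc L_B}u=e^{\la(B)}\sum_{l<k}\frac{(-1)^l}{l!}(\mc L_B+\la(B))^lu .
\]
Thus $R-\hat\psi(\la)$ maps $W_k$ to $W_{k-1}$, and $W_{\X+\pi}(\la)\subset K_{\hat\psi(\la)}$. For distinct $\la$ these spaces are linearly independent, since a single $B$ separates any finite set of characters. Together with \eqref{eq:weight}, this gives
\[
\sum_{\la\in\Omega}m_{\X+\pi}(\la)\leq(1+2^{\dim\a})\sum_{|z|\geq r}\dim K_z .
\]
Now \eqref{eq:weylpi} follows from part 2) of Theorem~\ref{thm:R}. Taking $\pi=i\omega$ gives \eqref{eq:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
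The finiteness statements in (i) and (ii) follow from Theorem~\ref{thm:weyl} with $\beta=0$ and $\pi=0$. By Proposition~\ref{prop:enlarge}, the cohomology spaces are isomorphic for all elements of $\mc U$. Their dimensions are thus locally constant, hence constant, on $\W$.

If $\g$ is abelian, then $\mc V=\mc D$. At a resonance, \eqref{eq:weight} shows that $\mc V_{z,\la}\neq0$, so $\mc D$ contains a joint eigenvector with eigenvalue $-\la$. By Proposition~\ref{prop:enlarge}, $\HH^0(\X+\la)\neq0$.

By (i), it suffices to prove (iii) for $B=A$. Assume that $\Re\la(A)>\sigma_j(A)$. Consider the complex $C^{-\infty}_{\mc C}(\M)\otimes\Lambda\g_\C^*$ of $X+\la$, on which $\mc L_B=X_B+\la(B)+\ad^*B$. On continuous cochains of degree $j$, the operator $e^{-\mc L_B}$ has norm
\[
e^{-\Re\la(B)}\,\big\|e^{-\ad^*B}|_{\Lambda^j\g^*_\C}\big\| .
\]
The spectral radius of $e^{-\ad^*A}$ on $\Lambda^j\g_\C^*$ is $e^{\sigma_j(A)}$. If $T$ is chosen large, the above norm is therefore less than $1/2$ for $B$ near $TA$. Take $\psi\geq0$ of integral $1$ supported in that neighborhood and in $\mc B$, and put $R:=\int\psi(B)e^{-\mc L_B}dB$.

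Apply Theorem~\ref{thm:R} in each degree. It splits the complex into subcomplexes $K_1\oplus L_1$, and $K_1$ vanishes in degree $j$ by part 3). Integrating \eqref{eq:homotopy} with $l=1$ against $\psi$ shows that $1-R$ acts by zero on cohomology; the homotopy preserves $C^{-\infty}_{\mc C}$ by Lemma~\ref{lem:wf}(ii). Since $1-R$ is bijective on $L_1$, this subcomplex is exact. So the cohomology vanishes in degree $j$, and $\HH^j(X+\la)=0$ by Proposition~\ref{prop:enlarge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anosov}]
By Example~\ref{ex:anosov}, the action is $\beta$-split, with $q=n-\kappa$. A resonance with $\Re\la(A)\geq-b$ satisfies $\Re\la(B-A)\leq b$ for all $B\in\mc U$, by Theorem~\ref{thm:discrete}(iii). So its real part lies in a fixed compact set. Cover $\{|\Im\la|\leq t\}$ by $O(t^\kappa)$ unit balls and apply \eqref{eq:weyl} to each.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}
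We keep the notation of Example~\ref{ex:hom}, and let $\varrho$ be the half sum of the positive roots, counted with multiplicity. The Weyl chamber flow is the action of $\a_0$ on $\Gamma\backslash\mathbb G/\mathbb M$. Its bundles $E_s$ and $E_u$ are smooth and are induced by $\mathfrak n_0$ and $\bar{\mathfrak n}_0$. We use two results of Hilgert, Weich and Wolf.
\begin{enumerate}[(a)]
\item \cite[Theorem 1.1]{HWW21}: the joint resonant states with $\Re\la=-\varrho$ and $|\Im\la|\leq t$ span a space of dimension at least $ct^{\dim\mathbb G/\mathbb K}$, for some $c>0$ and all large $t$.
\item \cite[Theorem 1.3]{HWW21}: for $\Re\la=-\varrho$, the joint resonant states annihilated by all smooth sections of $E_u$ form a space isomorphic to the joint eigenspace, with spectral parameter $-\la-\varrho$, of the invariant differential operators on $\Gamma\backslash\mathbb G/\mathbb K$.
\end{enumerate}

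\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The action is $1$-split, $q=2\dim\mathfrak n_0$, and $\dim\mathbb G/\mathbb K=\kappa+q/2$. If \eqref{eq:weyl} held with a non-negative exponent $q'<q/2$, a covering by unit balls would bound the dimension in (a) by $O(t^{\kappa+q'})$. This contradicts (a).

(ii) Take $\mathbb G=\mathrm{SO}_0(q+1,1)$, and let $\g:=\bar{\mathfrak n}_0\oplus\mathfrak m_0\oplus\a_0$ act on $\Gamma\backslash\mathbb G$. The action is locally free of codimension $q$. Let $A\in\a_0$ generate the unit speed geodesic flow. This flow contracts $T\M/E_0\cong\mathfrak n_0$, so $E_u^*(A)=\mc N$.

Extend $\la$ from $\a_0$ to a character of $\g$ that vanishes on $\bar{\mathfrak n}_0\oplus\mathfrak m_0$. The pullback $u$ to $\Gamma\backslash\mathbb G$ of a state as in (b) solves $(X_B+\la(B))u=0$ for all $B\in\g$. By elliptic regularity $\WF(u)\subset\mc N$, so $u\in\HH^0(X+\la)$. Thus, for $\la(A)=-q/2+i\omega$, the dimension of $\HH^0(X+\la)$ is at least the multiplicity of the Laplace eigenvalue $q^2/4+\omega^2$ on $\Gamma\backslash\mathbb H^{q+1}$. By the Weyl law, these multiplicities add up to at least $ct^{q+1}$ over $|\omega|\leq t$, for large $t$. Covering $[-t,t]$ by unit intervals, we see that \eqref{eq:weyl} fails for every exponent below $q$.

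(iii) Let $\la=\tr\ad$, which is a character, and let $o$ be a non-zero element of $\Lambda^\kappa\g^*$. As $\ad^*B$ acts on $o$ by $-\tr\ad B$, formula \eqref{eq:cartan} gives
\[
d_{X+\la}(u\otimes\iota_Bo)=(X_Bu)\otimes o .
\]
The cochains $u\otimes\iota_Bo$ span the space of degree $\kappa-1$. So every exact cochain of degree $\kappa$ has integral zero against the invariant volume, and $1\otimes o$ is not exact. Note that $\la=\sigma_\kappa$.

Finally, take the action in (ii), which preserves the Haar measure, with the transversely hyperbolic element $-A$. Then $\la(-A)=q>0$. By Theorem~\ref{thm:discrete}(iii) with $j=0$, the resonance $\la$ is not a joint Ruelle resonance.
\end{proof}

In the last example $E_u^*(-A)$ is the zero section. Whenever this happens for a locally free action, \eqref{eq:complex} is the complex of smooth leafwise forms with coefficients in $E$. Theorem~\ref{thm:discrete} then shows that the unreduced smooth leafwise cohomology is finite dimensional.

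\appendix
\section{Tools from microlocal analysis}\label{app}
Given a chart of $\M$ with a trivialization of the bundle, a cutoff function $\chi$ in this chart, a closed cone $\Sigma\subset\R^n$ and an integer $k$, set
\[
p(u):=\sup_{\eta\in\Sigma}\langle\eta\rangle^k|\widehat{\chi u}(\eta)|\in[0,\infty],\qquad Z(p):=\supp\chi\times(\Sigma\setminus\{0\})\subset T^*\M .
\]
For a closed cone $\Gamma$, one has $\WF(u)\subset\Gamma$ if and only if $p(u)<\infty$ whenever $Z(p)\cap\Gamma=\emptyset$ \cite[Lemma 8.2.1]{Hoe03}. It suffices to test a countable family $p_1,p_2,\dots$ that does not depend on $\Gamma$. Indeed, take all $k$, with cutoffs and cones subordinate to a countable basis of the topology of the cosphere bundle.

\begin{lemma}\label{lem:wf}
Let $\X$ be an admissible lift, $s\in\R$ and $u\in H^s(\M;E)$.
\begin{enumerate}[(i)]
\item There are smooth sections $u_k$ with $u_k\to u$ in $H^s$ and $p(u_k-u)\to0$ whenever $Z(p)\cap\WF(u)=\emptyset$.
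\item If $\mu$ is a compactly supported complex measure on $\g$, then $\int e^{-\X_B}u\,d\mu(B)$ belongs to $H^s$. Its wavefront set is contained in $\bigcup_{B\in\supp\mu}\Phi_1^B(\WF(u))$.
\item If $\psi$ is smooth and supported in $\mc B$, then
\[
\WF\Big(\int\psi(B)e^{-\X_B}u\,dB\Big)\subset\bigcup_{B\in\mc B}\Phi_1^B(\WF(u)\cap\mc N).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use a partition of unity and regularize by convolution in each chart. This converges in $H^s$, and it converges in the seminorms by the proof of \cite[Theorem 8.2.3]{Hoe03}.

For (ii), pullback by a diffeomorphism is bounded on $H^s$ and satisfies the seminorm estimates in the proof of \cite[Theorem 8.2.4]{Hoe03}. These bounds are uniform over a smooth family with compact parameter set, so they can be integrated against $\mu$.

For (iii), the map $F$ is a submersion. By \cite[Theorem 8.2.4]{Hoe03}, the wavefront set of $(B,x)\mapsto\psi(B)\tau(B,x)u(F(B,x))$ consists of covectors $(\xi\circ\partial_BF,\xi\circ\partial_xF)$ with $\xi\in\WF(u)$. After integration in $B$, only those with $\xi\circ\partial_BF=0$ contribute \cite[Theorem 8.2.12]{Hoe03}. By \eqref{eq:rank}, this condition means that $\xi\in\mc N$.
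\end{proof}

\end{document}
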